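# A SHORT PROOF OF PURELY SINGULAR CONTINUOUS SPECTRUM FOR STARK–WANNIER TYPE OPERATORS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let
$$H=-\frac{d^2}{dx^2}-Fx-\kappa\ln\langle x\rangle+v(x),\qquad F>0,$$
where $v\in L_1(\mathbb T)$ has Fourier coefficients $v_0(\ln n)^{-\beta}$ for large $n$. Perelman proved that the spectrum of $H$ is purely singular continuous if $\pi^2/F\in\mathbb Q$, $\kappa\neq0$ and $0<\beta<\frac12$. We give a short proof, which also covers $\beta=\frac12$. It uses only the first order behavior of the solutions at one fixed energy. Absolutely continuous spectrum is then excluded by the Littlewood–Paley identity, applied to the Weyl function.

## 1. Introduction

This paper concerns the operator in $L_2(\mathbb R)$
$$H=-\frac{d^2}{dx^2}-Fx-\kappa\ln\langle x\rangle+v(x),\qquad F>0,\quad\kappa\in\mathbb R,\tag{1.1}$$
where $\langle x\rangle=(1+x^2)^{1/2}$. The potential $v$ is real and 1-periodic, $v\in L_1(\mathbb T)$, and
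$$\hat v(0)=0,\qquad \hat v(n)=\int_0^1e^{2\pi inx}v(x)\,dx.\tag{1.2}$$

The spectral type of such operators depends on the regularity of $v$. Mild smoothness is enough for the spectrum to be absolutely continuous [17], while an array of $\delta'$ interactions destroys the a.c. spectrum [2, 6]. The borderline case of a $\delta$ comb was discussed by Ao [1] and Buslaev [5]. For $\kappa=0$ and $\pi^2/F\in\mathbb Q$ it was treated rigorously by Frank and Larson [7]. On the side of stability there is the following result, which we quote only for comparison.

**Theorem 1.1** (Perelman [15]). *If $v\in L_1(\mathbb T)\cap H^{-1/2}(\mathbb T)$, then $\mathbb R$ is an essential support of the a.c. spectrum of $H$.*

In [16] Perelman showed that this condition is sharp, using potentials with
$$\hat v(n)=v_0(\ln n)^{-\beta},\qquad n\ge n_0,\quad v_0\ne0.\tag{1.3}$$
Our purpose is to give a simpler proof of her theorem.

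**Theorem 1.2.** *Assume (1.2) and (1.3) with $0<\beta\le\frac12$. If $\pi^2/F\in\mathbb Q$ and $\kappa\neq0$, then the spectrum of $H$ is $\mathbb R$ and is purely singular continuous.*

*Remarks.*

1. The theorem is proved in [16] for $\beta<\frac12$, with a remark that further work would give $\beta=\frac12$. Here the endpoint needs no separate treatment.
2. The proof in [16] also yields the growth rate of the solutions for a.e. energy. The theorem does not require this rate, and we do not compute it.

The proof in [16], which builds on [5], reduces the equation to a recursion over a first family of stationary points. It then passes to a second recursion, along a geometric sequence $K_m$. Second order terms are computed at both stages, with Hermite functions near the points $K_m$, and the dependence of all phases on the energy is controlled. Large deviation estimates in the manner of [4] give the growth of solutions. Finally a decaying solution is constructed and subordinacy theory [8] is applied.

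We keep the two families of stationary points from [16], and the way eigenvalues are excluded. Both reductions are now made by the same two lemmas, to first order only and at a fixed energy $E$. They show that the Prüfer amplitude is almost constant between consecutive points $K_m$, and has relative jumps of order $m^{-\beta}$ at these points. The new step is to show that such a jump moves the Weyl function $M(E+iy)$ by at least $cm^{-\beta}\operatorname{Im}M$ on the scale $y\asymp1/K_m$. Since $\sum m^{-2\beta}=\infty$, the square function of $M$ diverges at every $E$ with $\operatorname{Im}M(E+i0)>0$. But this square function is finite almost everywhere. No information about the phases of the jumps is needed.

The individual tools are classical. Lemma 2.1 is a Harris–Lutz transformation [11], lemma 2.2 is a version of van der Corput's B-process [10], and lemma 3.1 rests on Kohn's variational principle [14]. The comparison of $M(E+iy)$ with solutions at the real energy $E$ goes back to [8, 13]. Singularity of measures is characterized by square functions in [9]. Related square summability conditions appear in [3] for canonical systems and in [18] for lacunary $SU(1,1)$ products. No result of [15, 16] is used below.

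## 2. Reduction to a lacunary model

### 2.1. Preliminary transformations

#### 2.1.1. Prüfer type variables

We study the equation
$$\mathcal L\psi:=-\psi''-(Fx+\kappa\ln\langle x\rangle)\psi+v\psi=E\psi,\qquad E\in\mathbb R,\tag{2.1}$$
and use standard Weyl–Titchmarsh theory, for which see [19]. Let $H_\pm$ be the Dirichlet operators on the half-lines $\pm x>0$. The potential $v$ is infinitesimally form bounded with respect to $-d^2/dx^2$, and the rest of the potential tends to $+\infty$ as $x\to-\infty$. Hence $-\infty$ is in the limit point case and $H_-$ has discrete spectrum. We shall prove two statements.

(i) For every $E\in\mathbb R$, no nontrivial solution of (2.1) belongs to $L_2(0,\infty)$.

By (i), $+\infty$ is in the limit point case too, and $H$ has no eigenvalues. Also its spectrum is $\mathbb R$, since a real point of the resolvent set would produce such a solution. For $\operatorname{Im}z>0$ let $\psi_z\in L_2(0,\infty)$ solve $\mathcal L\psi_z=z\psi_z$, $\psi_z(0)=1$. The Weyl function $M(z)=\psi_z'(0)$ is analytic and has positive imaginary part.

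(ii) For a.e. $E\in\mathbb R$, $\operatorname{Im}M(E+i0)=0$.

The a.c. part of the spectral measure of $H_+$ has density $\pi^{-1}\operatorname{Im}M(E+i0)$. The resolvents of $H$ and $H_-\oplus H_+$ differ by an operator of finite rank, so these operators have the same a.c. spectrum. Thus (i) and (ii) imply theorem 1.2.

Throughout sections 2 and 3, $E$ is fixed. Constants may depend on $E,F,\kappa,v$, but not on the solution or on the indices $l,m$. We write $A\asymp B$ if $cB\le A\le CB$ with $c>0$.

Let $p$ be a smooth positive function on $[0,\infty)$, equal to $(Fx+\kappa\ln\langle x\rangle+E)^{1/2}$ for large $x$. Put
$$\xi(x)=\int_0^xp,\qquad t(x)=\int_0^x\frac1p,\qquad V(x)=\int_0^xv,\qquad\theta=\xi-\frac V{2p}.$$
The function $V$ is periodic by (1.2). Moreover $p\asymp1+t$, $t\sim2p/F$ as $x\to\infty$, and $p'=F/(2p)+O(p^{-3})$. Integrals with respect to $dt$ always mean $dt=dx/p$.

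To a real solution $\psi$ of (2.1) we associate
$$a_0=e^{i\theta}\big(p^{-1/2}\psi'-ip^{1/2}\psi\big),\qquad R^2=|a_0|^2=p\psi^2+p^{-1}\psi'^2.\tag{2.2}$$
At each $x$ the map $\psi\mapsto a_0$ is a real-linear bijection onto $\mathbb C$. It takes the Wronskian $\psi_1\psi_2'-\psi_1'\psi_2$ to the area form $\operatorname{Im}(\overline{a_0[\psi_1]}\,a_0[\psi_2])$. Differentiation gives, for large $x$,
$$a_0'=\frac{iVp'}{2p^2}\,a_0-\frac{iv+p'}{2p}\,e^{2i\theta}\,\bar a_0.$$
Since $e^{2i\theta}=e^{2i\xi}(1-iV/p+O(p^{-2}))$, this is the case $j=0$ of
$$a_j'=i\phi_ja_j+(f_j+r_j)\bar a_j,\qquad\phi_j\ \text{real},\tag{2.3}$$
where, with $w=\frac12vV+\frac14F\in L_1(\mathbb T)$,
$$f_0=-e^{2i\xi}\Big(\frac{iv}{2p}+\frac w{p^2}\Big),\qquad|\phi_0|+|r_0|\le C(1+|v|)p^{-3}.\tag{2.4}$$

In particular $a_0(x)=a_0(n)(1+O(p^{-1}))$ on $[n,n+1]$. There we therefore have $\psi=p^{-1/2}R(n)\big(\sin(\xi-\mathrm{const})+O(p^{-1})\big)$. The mean of $\sin^2(\xi-\mathrm{const})$ over $[n,n+1]$ tends to $\frac12$, so for large $n$
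$$\int_n^{n+1}\psi^2\,dx\asymp\int_n^{n+1}R^2\,dt.\tag{2.5}$$

#### 2.1.2. Two auxiliary lemmas

The first lemma allows us to replace $f_j$ in (2.3) by any function with almost the same primitive.

**Lemma 2.1.** *Let $a'=i\phi a+(f+r)\bar a$, with locally integrable coefficients and real $\phi$. Let $g$ be locally absolutely continuous, with $|g|\le\frac12$ and $g'=f-f_*$. Then the map*
$$a\mapsto a_*=\frac{a-g\bar a}{\sqrt{1-|g|^2}}$$
*preserves the area form, and $a_*'=i\phi_*a_*+(f_*+r_*)\bar a_*$, where $\phi_*$ is real and*
$$|\phi_*|\le C\big(|\phi|+|r|+|g|(|f|+|f_*|)\big),\qquad|r_*|\le C\big(|r|+|g\phi|+|g|^2(|f|+|f_*|)\big).\tag{2.6}$$

The second lemma supplies $g$. Call a smooth positive function $A$ on a half-line a *symbol* if $|A^{(k)}(x)|\le C_kx^{-k}A(x)$ for all $k$. Products and real powers of symbols are symbols.

**Lemma 2.2.** *Let $\Phi$ be real, and let $A$ and $\Phi''$ be symbols with $\Phi''\to0$ and $x\Phi''\ge c>0$. For large real $s$ define $x_s$ by $\Phi'(x_s)=2\pi s$, and put $\lambda_n=1/\Phi''(x_n)$. Let $\nu$ be a 1-periodic complex measure, and $\hat\nu(n)=\int_{[0,1)}e^{2\pi inx}d\nu$. Then there are numbers $\omega_n$ and a right-continuous function $g$ such that, for large $x$ and $n$,*
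$$dg=Ae^{i\Phi}d\nu-\sum_n\omega_n\delta_{x_n},$$
$$\omega_n=A(x_n)\sqrt{2\pi\lambda_n}\,\Big(\hat\nu(n)e^{i(\Phi(x_n)-2\pi nx_n+\pi/4)}+O(\lambda_n^{-1})\Big),\tag{2.7}$$
$$|g(x)|\le\frac{CA(x_n)\lambda_n}{\sqrt{\lambda_n}+|x-x_n|},\qquad x_{n-1/2}\le x\le x_{n+1/2}.\tag{2.8}$$

Both lemmas are proved in appendix 1.

#### 2.1.3. The first family of stationary points

We apply lemma 2.2 with $\Phi=2\xi$ to each term of $f_0$, taking
$$(A,d\nu)=\big(p^{-1},-\tfrac i2v\,dx\big)\quad\text{and}\quad(A,d\nu)=\big(p^{-2},-w\,dx\big),$$
and add the results. The stationary points are given by $p(x_l)=\pi l$, so that
$$Fx_l=\pi^2l^2-2\kappa\ln l+\mathrm{const}+O(l^{-2}\ln l),\qquad\lambda_l=\frac{\pi l}F\big(1+O(l^{-2})\big).$$
Regarding $l$ as a continuous variable, we have $\frac d{dl}\big(2\xi(x_l)-2\pi lx_l\big)=-2\pi x_l$. Integration gives, with real constants $c_0,c_1$,
$$2\xi(x_l)-2\pi lx_l=-\frac{2\pi^3l^3}{3F}+\Omega(l)+c_0+O(l^{-1}\ln l),\qquad\Omega(l)=\frac{4\pi\kappa}F\,l\ln l+c_1l.$$
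The second term of $f_0$ contributes $O(l^{-3/2})$ to the mass at $x_l$. By (1.3) and (2.7), the total mass is $\omega_l=\alpha_l+O(l^{-3/2}\ln l)$, where
$$\alpha_l=\gamma_l\,l^{-1/2}(\ln l)^{-\beta}e^{i\Omega(l)},\qquad\gamma_l=c_2\exp\Big(-\frac{2\pi^3il^3}{3F}\Big),\qquad|c_2|=\frac{|v_0|}{\sqrt{2F}}.\tag{2.9}$$

Spread each mass $\omega_l$ uniformly over $[x_l,x_l+1]$. This changes $g$ only on these intervals, by $O(l^{-1/2})$. We obtain a locally absolutely continuous function $g_1$ with $g_1'=f_0-f_*$, where $f_*=\sum_l\omega_l\mathbf 1_{[x_l,x_l+1]}$. By (2.8),
$$|g_1(x)|\le\frac C{\sqrt l+|x-x_l|}\qquad\text{on }\Delta_l=[x_{l-1/2},x_{l+1/2}].\tag{2.10}$$
Note that $|\Delta_l|\asymp l$ and $\int_{\Delta_l}dt\asymp1$. The integral of $|f_0|$ over any unit subinterval of $\Delta_l$ is $O(l^{-1})$. Consequently
$$\int_{\Delta_l}|g_1|(|f_0|+|f_*|)\,dx\le Cl^{-1}\ln l,\qquad\sup_{\Delta_l}|g_1|\le Cl^{-1/2},\qquad\int_{\Delta_l}(|\phi_0|+|r_0|)\,dx\le Cl^{-2}.$$
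Apply lemma 2.1 for large $x$, and include the differences $\omega_l-\alpha_l$ in the remainder. The new unknown $a_1$ satisfies (2.3) with
$$f_1=\sum_l\alpha_l\mathbf 1_{[x_l,x_l+1]},\qquad\int_{\Delta_l}|\phi_1|\,dx\le Cl^{-1}\ln l,\qquad\int_{\Delta_l}|r_1|\,dx\le Cl^{-3/2}\ln l.\tag{2.11}$$

### 2.2. Case $\pi^2/F\in\mathbb Q$, $\kappa\ne0$: the model equation

#### 2.2.1. The second family of stationary points

Choose a positive integer $N$ with $N\pi^2/(3F)\in\mathbb Z$. Then $\gamma_l$ has period $N$, so the measure $\nu=\sum_{l\in\mathbb Z}\gamma_l\delta_{l/N}$ is 1-periodic. By (2.9), the measure $\sum\alpha_l\delta_{l/N}$ again has the form $Ae^{i\Phi}d\nu$, now with
$$A(\tau)=(N\tau)^{-1/2}(\ln N\tau)^{-\beta},\qquad\Phi(\tau)=\Omega(N\tau),\qquad\Phi''(\tau)=\frac{4\pi\kappa N}{F\tau}.$$
If $\kappa>0$, lemma 2.2 applies. If $\kappa<0$, we apply it to $-\Phi$ and $\bar\nu$ and take complex conjugates. In both cases the stationary points are $K_s/N$, where
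$$K_s=K_0\Lambda^s,\qquad\Lambda=e^{F/(2|\kappa|N)}>1.$$
We have $\lambda_m\asymp K_m$ and $A(K_m/N)\sqrt{\lambda_m}\asymp m^{-\beta}$.

Denote the resulting masses by $d_m$. The sequence $\hat\nu(m)=\sum_{l=0}^{N-1}\gamma_le^{2\pi iml/N}$ is periodic. It is not identically zero, being the discrete Fourier transform of a nonzero vector. So (2.7) shows that, for some infinite arithmetic progression $\mathcal P$,
$$|d_m|\le Cm^{-\beta}\ \text{ for all large }m,\qquad|d_m|\ge cm^{-\beta}\ \text{ for }m\in\mathcal P.\tag{2.12}$$

Let $G(l)$ be the value at $l/N$ of the function $g$ given by the lemma. Then $G(l)-G(l-1)$ equals $\alpha_l-d_m$ if $l=\lceil K_m\rceil$, and $\alpha_l$ otherwise. By (2.8), $|G(l)|\le C\epsilon_l$, where
$$\epsilon_l=\frac{m^{-\beta}\sqrt{K_m}}{\sqrt{K_m}+|l-K_m|},\qquad K_{m-1/2}\le l<K_{m+1/2}.$$
Clearly $\epsilon_{l-1}\asymp\epsilon_l$. Summing over $K_{m-1}\le l\le K_{m+1}+1$, we get
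$$\sum\epsilon_l\le C\sqrt{K_m}\ln K_m,\qquad\sum\epsilon_l^2\le Cm^{-2\beta}\sqrt{K_m}.\tag{2.13}$$

We return to the variable $x$ and put
$$X_m=x_{\lceil K_m\rceil},\qquad t_m=t(X_m)\sim\frac{2\pi}FK_m,\qquad f_2=\sum_md_m\mathbf 1_{[X_m,X_m+1]}.$$
Let $g_2$ be the continuous function that equals $G(l)$ on $[x_l+1,x_{l+1}]$ and is linear on $[x_l,x_l+1]$. Then $g_2'=f_1-f_2$, and $|g_2|\le C\epsilon_l$ on $\Delta_l$. A second application of lemma 2.1 gives an unknown $a_2$ satisfying (2.3) with $j=2$. This is our model equation.

By (2.6), (2.11) and (2.13),
$$\int_{X_{m-1}}^{X_{m+1}}|r_2|\,dx\le C\sum\big(l^{-3/2}\ln l+\epsilon_l\,l^{-1}\ln l+\epsilon_l^2\,l^{-1/2}\big)+Cm^{-3\beta}\le Cm^{-2\beta},\tag{2.14}$$
$$\int_{X_m}^{X_m+1}|\phi_2|\,dx\le C\big(K_m^{-1}\ln K_m+m^{-2\beta}\big)\le Cm^{-2\beta}.\tag{2.15}$$
Outside the intervals $[X_m,X_m+1]$ no bound on $\phi_2$ will be needed, because $\phi_2$ does not enter the estimate
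$$\big|(\ln|a_2|)'\big|\le|f_2|+|r_2|.\tag{2.16}$$
Finally, set $\mu=|g_1|+|g_2|$. Then $R=|a_2|(1+O(\mu))$, and by (2.10), (2.13),
$$\sup_{[X_{m-1},X_{m+1}]}\mu\le Cm^{-\beta},\qquad\int_{X_{m-1}}^{X_{m+1}}\mu\,dt\le C\sqrt{K_m}\ln K_m.\tag{2.17}$$

#### 2.2.2. Behavior of the amplitude

**Lemma 2.3.** *Let $m$ be large, and let $\psi$ be the real solution with $a_2(X_m)=e^{i\vartheta}$. Then, uniformly in $\vartheta\in\mathbb R$,*
$$R^2=1+O(m^{-2\beta}+\mu)\qquad\text{on }[X_{m-1}+1,X_m],\tag{2.18}$$
$$R^2=1+2\operatorname{Re}(d_me^{-2i\vartheta})+O(m^{-2\beta}+\mu)\qquad\text{on }[X_m+1,X_{m+1}],\tag{2.19}$$
$$|\ln R|\le Cm^{-\beta}\big(1+|\ln T_m|\big)\qquad\text{on }[0,\infty),\quad\text{where }T_m=\frac{1+t}{t_m}.\tag{2.20}$$

*Proof.* On the intervals in (2.18) and (2.19) we have $f_2=0$. By (2.14) and (2.16), $|a_2|$ is constant on each of them up to a factor $1+O(m^{-2\beta})$. On $[X_m,X_m+1]$ one iteration of the model equation gives, by (2.12), (2.14) and (2.15),
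$$a_2(X_m+1)=e^{i\vartheta}+d_me^{-i\vartheta}+O(m^{-2\beta}).$$
This proves (2.18) and (2.19).

By (2.16) and (2.17), the oscillation of $\ln R$ on $[X_j,X_{j+1}]$ is $O(j^{-\beta})$ for $j\ge j_0$. On $[0,X_{j_0}]$ it is $O(1)$. Also $\ln R(X_m)=O(m^{-\beta})$. If $x\in[X_j,X_{j+1}]$ with $j\ge m/2$, summation gives $|\ln R(x)|\le Cm^{-\beta}(1+|j-m|)$, and here $T_m\asymp\Lambda^{j-m}$. For smaller $x$ it gives $|\ln R(x)|\le Cm^{1-\beta}$, and here $|\ln T_m|\ge cm$. In both cases (2.20) follows. ∎

**Proposition 2.1.** *Statement (i) holds.*

*Proof.* It suffices to consider real solutions. Fix $m$ so large that $Cm^{-\beta}\le\frac12$ in (2.20). Every nontrivial real solution is a multiple of one of those in lemma 2.3, so it satisfies $R^2\ge c(\psi)(1+t)^{-1}$. Hence $\int_0^\infty R^2dt=\infty$, and $\psi\notin L_2(0,\infty)$ by (2.5). ∎

## 3. Analysis of the Weyl function

### 3.1. An approximate formula

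Let $u$ be a complex solution of (2.1) with $\operatorname{Im}(\bar uu')=1$. Put
$$Q=pu^2+p^{-1}u'^2,\qquad S=p|u|^2+p^{-1}|u'|^2,\qquad\zeta_\pm=p^{1/2}u\pm ip^{-1/2}u'.$$
Then $\zeta_+\zeta_-=Q$ and $|\zeta_\pm|^2=S\mp2$. In particular $|\zeta_-|\ge2$ and $S^2=4+|Q|^2$, whence
$$|\zeta_+|\le|Q|,\qquad p|u|^2\le2+|Q|.\tag{3.1}$$
Thus $Q$ controls the size of the reflected wave $\zeta_+$. When $Q$ is small, it determines $M$ up to a quadratic error.

**Lemma 3.1.** *Suppose that $B=\sup_{x\ge0}(1+t)^{-1/2}(2+|Q|)<\infty$. Then, uniformly in $u$ and $0<y\le1$,*
$$u(0)^2M(E+iy)-u(0)u'(0)=\frac{iy}2\int_0^\infty Qe^{-yt}dt+O\Big(y\int_0^\infty|Q|^2e^{-yt}dt+yB\Big).\tag{3.2}$$

*Proof.* Let $z=E+iy$. We use the trial function $\varphi=ue^{-yt/2}\in L_2(0,\infty)$, whose residual is
$$\rho=(\mathcal L-z)\varphi=-e^{-yt/2}\Big[iy\,p^{-1/2}\zeta_++\frac{y^2+2yp'}{4p^2}\,u\Big]=-iy\,e^{-yt/2}\big[p^{-1/2}\zeta_++O(p^{-2})u\big].$$
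By (3.1) and $p\asymp1+t$, we have $\int_0^\infty p^{-2}|u|^2dx\le CB$. Using also $2p^{1/2}u\,\zeta_+=Q+\zeta_+^2$, we obtain
$$\|\rho\|^2\le Cy^2\Big(\int_0^\infty|Q|^2e^{-yt}dt+B\Big),\qquad-\int_0^\infty\varphi\rho\,dx=\frac{iy}2\int_0^\infty(Q+\zeta_+^2)e^{-yt}dt+O(yB).\tag{3.3}$$

Put $\eta=(H_+-z)^{-1}\rho$, so that $\|\eta\|\le\|\rho\|/y$. The function $\varphi-\eta$ is an $L_2$ solution at energy $z$ with value $u(0)$ at the origin. Hence $\varphi-\eta=u(0)\psi_z$. In the limit point case Green's formula has no boundary term at infinity, and it gives
$$\int_0^\infty\psi_z\rho\,dx=\varphi'(0)-u(0)M(z).$$
Multiplying by $u(0)$, we find
$$u(0)^2M(z)-u(0)\varphi'(0)=-\int_0^\infty\varphi\rho\,dx+\int_0^\infty\eta\rho\,dx.$$
The last integral is at most $\|\rho\|^2/y$ in modulus, and $u(0)\varphi'(0)=u(0)u'(0)+O(yB)$. Now (3.2) follows from (3.1) and (3.3). ∎

### 3.2. Variation of the Weyl function on one scale

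For large $m$, let $\psi_1,\psi_2$ be the real solutions with $a_2(X_m)=1$ and $a_2(X_m)=i$ respectively. All our transformations preserve the area form, so their Wronskian is 1. Thus $u_m=\psi_1+i\psi_2$ satisfies $\operatorname{Im}(\bar u_mu_m')=1$. Let $Q_m$ and $B_m$ be the corresponding $Q$ and $B$, and define
$$h_m(s)=m^\beta Q_m\big|_{t=t_ms},\qquad s>0.$$

**Lemma 3.2.** *For large $m$,*
$$|h_m(s)|\le C(s^{1/4}+s^{-1/4}),\qquad B_m\le Ct_m^{1/4}.\tag{3.4}$$
*Moreover, as $m\to\infty$,*
$$\int_{1/\Lambda}^1|h_m|\,ds+\int_1^\Lambda|h_m-4m^\beta d_m|\,ds\to0.\tag{3.5}$$

*Proof.* The solution in lemma 2.3 is $\operatorname{Re}(e^{-i\vartheta}u_m)$. Its amplitude $R_\vartheta$ satisfies $2R_\vartheta^2=S+\operatorname{Re}(e^{-2i\vartheta}Q_m)$. Therefore
$$Q_m=\frac2\pi\int_0^{2\pi}e^{2i\vartheta}(R_\vartheta^2-1)\,d\vartheta.\tag{3.6}$$
Let $L=1+|\ln T_m|$. By (2.20), for large $m$,
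$$|Q_m|\le Cm^{-\beta}L\,e^{Cm^{-\beta}L}\le Cm^{-\beta}\big(T_m^{1/4}+T_m^{-1/4}\big).$$
Since $T_m=(1+t)/t_m\in[s,s+1]$, both bounds in (3.4) follow.

Inserting (2.18) and (2.19) in (3.6), we see that up to $O(m^{-2\beta}+\mu)$ the function $Q_m$ equals $0$ on $[X_{m-1}+1,X_m]$ and $4d_m$ on $[X_m+1,X_{m+1}]$. By (2.17), the error contributes $O(m^{-\beta}+m^\beta K_m^{-1/2}\ln K_m)$ to (3.5). In the variable $s$ the two intervals converge to $[1/\Lambda,1]$ and $[1,\Lambda]$. The remaining set has measure $o(1)$, and the integrands are bounded on it by (3.4) and (2.12). ∎

Take $y=\sigma/t_m$ in lemma 3.1. By (3.4) the error in (3.2) is $O(m^{-2\beta}+t_m^{-3/4})$. So, uniformly for $1\le\sigma\le\sqrt\Lambda$,
$$m^\beta\Big(u_m(0)^2M(E+i\sigma/t_m)-u_m(0)u_m'(0)\Big)=\frac{i\sigma}2\int_0^\infty h_m(s)e^{-\sigma s}ds+O(m^{-\beta}).\tag{3.7}$$

**Proposition 3.1.** *Let $J_m=[1/t_m,\sqrt\Lambda/t_m]$. There is $c>0$ such that for all large $m\in\mathcal P$*
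$$\int_{J_m}|M'(E+iy)|\,dy\ge c\,m^{-\beta}\operatorname{Im}M(E+i/t_m).$$

*Proof.* The right side of (3.7) is bounded, so
$$|u_m(0)|^2\,\Big|M(E+i/t_m)-\frac{u_m'(0)}{u_m(0)}\Big|=O(m^{-\beta}).$$
Since $|u_m(0)|^2\operatorname{Im}\big(u_m'(0)/u_m(0)\big)=1$, it follows that $|u_m(0)|^2\operatorname{Im}M(E+i/t_m)\to1$.

Suppose the proposition is false. Then
$$m^\beta|u_m(0)|^2\int_{J_m}|M'(E+iy)|\,dy\to0$$
along a sequence of $m\in\mathcal P$ tending to infinity. Along this sequence, the oscillation in $\sigma$ of the left side of (3.7) tends to zero. By (2.12) and (3.4) we may pass to a subsequence on which $m^\beta d_m\to d\ne0$ and $h_m\to h$ weakly in $L_2((0,\infty),e^{-s}ds)$.

By (3.7), the function $\sigma\int_0^\infty h(s)e^{-\sigma s}ds$ is constant on $[1,\sqrt\Lambda]$. It is analytic for $\operatorname{Re}\sigma>\frac12$, so it is constant in that half-plane. Uniqueness for the Laplace transform shows that $h$ is a.e. constant. But by (3.5), $h=0$ on $(1/\Lambda,1)$ and $h=4d$ on $(1,\Lambda)$. This is a contradiction. ∎

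## 4. Completion of the proof of theorem 1.2

It remains to prove (ii). We use the following classical fact, whose short proof is recalled in appendix 2.

**Lemma 4.1.** *Let $M$ be analytic in the upper half-plane, with $\operatorname{Im}M>0$. Then for a.e. $E\in\mathbb R$ the limit $M(E+i0)$ exists and is finite, and*
$$\int_0^1y\,|M'(E+iy)|^2dy<\infty.\tag{4.1}$$

Let $E$ be such a point, and suppose that $\operatorname{Im}M(E+i0)>0$. By proposition 3.1 and the Cauchy–Schwarz inequality, for large $m\in\mathcal P$,
$$\frac{\ln\Lambda}2\int_{J_m}y\,|M'(E+iy)|^2dy\ge\Big(\int_{J_m}|M'(E+iy)|\,dy\Big)^2\ge c\,m^{-2\beta}.$$
The intervals $J_m$ are disjoint for large $m$, because $t_{m+1}/t_m\to\Lambda$. Since $\beta\le\frac12$, the series $\sum_{m\in\mathcal P}m^{-2\beta}$ diverges, which contradicts (4.1). Hence $\operatorname{Im}M(E+i0)=0$ for a.e. $E$. This is (ii), and together with proposition 2.1 it proves theorem 1.2. ∎

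## Appendix 1

This appendix contains the proofs of lemmas 2.1 and 2.2.

*Proof of lemma 2.1.* Let $D=1-|g|^2$. The real-linear map $a\mapsto a-g\bar a$ has determinant $D$, which gives the first assertion. Differentiate $a_*$ and substitute $a=D^{-1/2}(a_*+g\bar a_*)$. The result is the stated equation, with
$$D\phi_*=(1+|g|^2)\phi+\operatorname{Im}\big(\bar g\,(f+f_*+2r)\big),$$
$$D(f_*+r_*)=f_*+r+2i\phi g-g^2(\bar f+\bar r).$$
Since $D\ge\frac34$, (2.6) follows. ∎

For lemma 2.2 we need two standard estimates.

(a) *Kusmin–Landau inequality* [10, Theorem 2.1]. If $\Psi'$ is monotone and $\operatorname{dist}(\Psi',2\pi\mathbb Z)\ge\varepsilon>0$ on an interval $J$, then for every real $y$
$$\Big|\sum_{k\in J\cap(y+\mathbb Z)}e^{i\Psi(k)}\Big|\le C/\varepsilon.$$

(b) *Stationary phase* [12, Theorem 7.7.5]. Let $\Psi$ be real and smooth on a bounded interval $J\ni0$, with $\Psi(0)=\Psi'(0)=0$, $\Psi''(0)=1$ and $\Psi''\ge c>0$. For $b\in C_0^\infty(J)$ and $\lambda\ge1$,
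$$\int b\,e^{i\lambda\Psi}ds=\sqrt{2\pi/\lambda}\;e^{i\pi/4}b(0)+O(\lambda^{-3/2}).$$
The constant depends only on $c$, $|J|$ and bounds for finitely many derivatives of $b$ and $\Psi$.

*Proof of lemma 2.2.* Fix $\chi\in C_0^\infty(-\frac34,\frac34)$ with $\sum_n\chi(s-n)=1$, so that $\chi(0)=1$. For large $n$ put
$$A_n=A\,\chi\Big(\frac{\Phi'}{2\pi}-n\Big),\qquad\omega_n=\int A_ne^{i\Phi}d\nu,\qquad g^{(n)}(x)=\int_{(-\infty,x]}A_ne^{i\Phi}d\nu-\omega_n\mathbf 1_{[x_n,\infty)}(x).$$
Each $g^{(n)}$ vanishes outside $[x_{n-1},x_{n+1}]$, and $g=\sum_ng^{(n)}$ has the required differential.

Write $\lambda=\lambda_n$ and $\Psi=\Phi-2\pi nx$. From $x\Phi''\ge c$ we get $x_{n+1}\le Cx_{n-1}$ and $\lambda\le Cx_n$. The symbol estimates then give, on $[x_{n-1},x_{n+1}]$,
$$\Psi''\asymp\lambda^{-1},\qquad|\Psi^{(k)}|\le C_k\lambda^{1-k}\ \ (k\ge1),\qquad|A_n^{(k)}|\le C_kA(x_n)\lambda^{-k}\ \ (k\ge0).\tag{A1.1}$$
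In particular $|x_{n+s}-x_n|\asymp|s|\lambda$ for $|s|\le1$. On $[x_{n-3/4},x_{n+3/4}]$, which contains the support of $A_n$,
$$c|x-x_n|/\lambda\le|\Psi'(x)|\le3\pi/2.\tag{A1.2}$$

The measure $\nu$ is the integral, against $d\nu(y)$ over $y\in[0,1)$, of the combs $\sum_{k\in y+\mathbb Z}\delta_k$. By linearity it suffices to prove (2.7) and (2.8) for these combs, uniformly in $y$. For such a comb $\hat\nu(n)=e^{2\pi iny}$, and $e^{i\Phi(k)}=\hat\nu(n)e^{i\Psi(k)}$ for $k\in y+\mathbb Z$.

Poisson summation gives
$$\omega_n=\hat\nu(n)\sum_{j\in\mathbb Z}e^{-2\pi ijy}\int A_n(x)e^{i\Psi(x)+2\pi ijx}dx.$$
For $j\ne0$ the derivative of the phase is at least $\pi|j|/2$ in modulus, by (A1.2). Two integrations by parts and (A1.1) bound the integral by $CA(x_n)\lambda^{-1}j^{-2}$. For $j=0$ substitute $x=x_n+\lambda s$. By (A1.1), estimate (b) applies uniformly in $n$ to the phase $(\Psi(x_n+\lambda s)-\Psi(x_n))/\lambda$ and the amplitude $A_n(x_n+\lambda s)/A(x_n)$. This yields (2.7).

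Up to a factor of modulus one, $g^{(n)}(x)$ is the sum of $A_n(k)e^{i\Psi(k)}$ over $k\le x$ if $x<x_n$, and over $k>x$ if $x\ge x_n$. In either case all these $k$ lie on one side of $x_n$ and satisfy $|k-x_n|\ge|x-x_n|$. Let $D=\max(\sqrt\lambda,|x-x_n|)$. Terms with $|k-x_n|<D$ occur only if $D=\sqrt\lambda$, and they contribute $O(A(x_n)\sqrt\lambda)$. To the other terms we apply (a) with $\varepsilon=cD/\lambda$, as (A1.2) permits, and sum by parts. The total variation of $A_n$ is $O(A(x_n))$, so
$$|g^{(n)}(x)|\le CA(x_n)\lambda/D.$$
On $[x_{n-1/2},x_{n+1/2}]$ the only other nonzero terms of $g$ are $g^{(n\pm1)}$. By the same bound they are $O(A(x_n))$ there. This proves (2.8). ∎

## Appendix 2

*Proof of lemma 4.1.* The a.e. existence of finite boundary values is Fatou's theorem. The function
$$W(z)=\frac1{(z+i)(M(z)+i)}$$
satisfies $|W(z)|\le|z+i|^{-1}$, so it belongs to the Hardy space $H^2$ of the upper half-plane. By the Paley–Wiener theorem, $W(z)=\int_0^\infty b(k)e^{ikz}dk$ with $b\in L_2(0,\infty)$. Plancherel's theorem gives the Littlewood–Paley identity
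$$\int_{\mathbb R}\int_0^\infty y\,|W'(E+iy)|^2dy\,dE=2\pi\int_0^\infty|b(k)|^2k^2\int_0^\infty ye^{-2ky}dy\,dk=\frac\pi2\|b\|^2.$$
So the inner integral on the left is finite for a.e. $E$. If in addition $M(E+i0)$ is finite, then $M(E+iy)$ is bounded for $0<y\le1$, and (4.1) follows from
$$M'=-(M+i)^2\big(W+(z+i)W'\big).\qquad∎$$
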